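\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[The exponential law for mappings into manifolds]
{The Exponential Law for\\ Denjoy--Carleman Differentiable Mappings\\ into Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cC$ be a Denjoy--Carleman class of Beurling or Roumieu type whose weight sequence is log-convex and of moderate growth. Kriegl, Michor, and Rainer proved that $\cC(E,\cC(F,G))\cong\cC(E\times F,G)$ for convenient vector spaces. We extend this law to nonlinear targets. For compact sources it holds with arbitrary Banach manifolds as targets if and only if $\cC\supseteq C^\omega$. Quasianalytic classes are included, and no metric or local addition is needed. It holds with arbitrary convenient manifolds as targets if and only if $\cC$ is non-quasianalytic; otherwise it fails for a nuclear Fr\'echet target. For vector spaces as sources and $\cC\supseteq C^\omega$, the target may be the product of a regular Lie group with a compact or a complete Riemannian manifold, but not the unit ball of $\ell^1$.
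\end{abstract}

\maketitle

\section{Introduction}

A weight sequence $M=(M_k)$ singles out the smooth mappings which satisfy, on every compact set $K$, estimates
\begin{equation}\label{eq:est}
\|d^kf(x)\|\le C\rho^k\,k!\,M_k,\qquad x\in K,\ k\in\mathbb N .
\end{equation}
Asking this for every $\rho>0$ gives the Denjoy--Carleman class $C^{(M)}$ of Beurling type; asking it for some $\rho>0$ gives the class $C^{\{M\}}$ of Roumieu type. Throughout, $M$ is log-convex and of moderate growth, and $\cC$ is either of the two classes. It contains the real analytic class $C^\omega=C^{\{1\}}$, with the single exception of the class $C^{(1)}$ of entire functions.

Let $X$ and $B$ be $\cC$-manifolds modeled on convenient vector spaces. We say that \emph{the exponential law holds for $(X,B)$} if the set $\cC(X,B)$ can be made into a $\cC$-manifold in such a way that, for every $\cC$-manifold $P$,
\[
g:P\to\cC(X,B)\text{ is }\cC\quad\Longleftrightarrow\quad g^\wedge:P\times X\to B\text{ is }\cC,
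\]
where $g^\wedge(p,x)=g(p)(x)$. Such a structure is unique.

Kriegl, Michor, and Rainer \cite{KMR} proved the law when $X$ and $B$ are convenient vector spaces, after the real analytic case \cite{KM90} and partial results in \cite{KMRc}, \cite{KMRq}. For $\cC\supseteq C^\omega$ they deduced it for compact $X$ and finite dimensional $B$ with a Riemann metric of class $\cC$. Their theorem for vector spaces was later carried over to weight matrices \cite{Schindl} and to spaces of test functions \cite{KMRt}.

For infinite dimensional nonlinear targets one usually assumes a local addition; see \cite{KM97} and \cite{GS} for smooth mappings and \cite{DS} for real analytic ones. For mappings of finite differentiability Krikorian \cite{Krikorian} did without it. Smooth mappings from the product of $\R^n$ and a compact manifold into a regular Lie group were treated in \cite{NW}; see also \cite{GS}.

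In this paper we determine, for every class covered by \cite{KMR}, whether the law extends to compact sources with Banach targets and with general targets. We also extend it for infinite dimensional sources. Theorem \ref{thm:main} says the following.
\begin{itemize}
\item The law holds for all compact $X$ and \emph{all Banach manifolds} $B$ exactly if $\cC\supseteq C^\omega$.
\item It holds for all compact $X$ and \emph{all manifolds} $B$ exactly if $\cC$ is non-quasianalytic. In a quasianalytic class $\cC\supseteq C^\omega$ it fails for each $X$ of finite positive dimension and a suitable nuclear Fr\'echet manifold $B$.
\item For $\cC\supseteq C^\omega$ it holds if $X$ is a convenient vector bundle over a compact manifold and $B=N\times G$, with $N$ compact or complete Riemannian and $G$ a regular Lie group.
\end{itemize}
If the base of $X$ and $N$ are points and $G$ is a vector space, the last statement is the cartesian closedness of \cite{KMR}, on which our proofs rest. We do not weaken the conditions on $M$, and we do not classify all pairs with a non-compact source.

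The main difficulty lies in the quasianalytic classes. There are no partitions of unity in the class, and in general the chart changes of $B$ have no holomorphic extensions. In the Beurling case their estimates need not even be locally uniform. The key is Proposition \ref{prop:disc}: for a $\cC$-mapping $F$, a holomorphic disc $u$, and a real number $t$, we construct a holomorphic disc which takes the value $F(u(t))$ at $t$ if $|t|\le1$. It depends on $(t,u)$ in a $\cC$ way for \emph{all} real $t$. This reduces a nonlinear Cousin problem in the class $\cC$ to the implicit function theorem in one fixed Banach space of holomorphic functions.

Several ideas are borrowed. Gluing dominating sprays is the method of Oka theory, applied to mapping spaces by Forstneri\v c \cite{Forstneric}. Treating a polynomial as an additional variable is Oka's lifting principle. The series in Proposition \ref{prop:disc} is a variant of Dyn'kin's almost holomorphic extension \cite{Dynkin}, with oscillating factors in place of a truncation. For non-compact sources we use Cartan's development, in the role that the logarithmic derivative has in \cite{NW}.

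Section \ref{sec:tub} reduces the problem for compact sources to tubular neighborhoods and settles the elementary non-quasianalytic case. Section \ref{sec:cousin} solves the Cousin problem, and Section \ref{sec:spray} uses it to construct tubular neighborhoods in Banach manifolds. The exponential law is proved in Section \ref{sec:exp}. The counterexamples are in Section \ref{sec:ex}.

\subsection*{Notation}
We assume $M_0=1\le M_1$ and put $m_k=M_k^{1/k}$. The sequence $(m_k)$ increases, and $C^\omega\subseteq C^{(M)}$ means $m_k\to\infty$. There is $H\ge1$ with
\begin{equation}\label{eq:mg}
M_jM_k\le M_{j+k}\le H^{j+k}M_jM_k,\qquad m_k^j\le M_{j+k}/M_k\le H^{j+k}M_j .
\end{equation}
In particular, a fixed shift of the index $k$ on the right of \eqref{eq:est} does not change the class.

Manifolds are Hausdorff, without boundary, and of class $\cC$. They carry the topology given by the $c^\infty$-topology in the charts. Compact manifolds are finite dimensional. A product with a finite dimensional factor has the product topology \cite[4.16]{KM97}. The letter $C$ denotes constants which may change from line to line.

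\section{Tubular neighborhoods}\label{sec:tub}

\subsection{Tools from the linear theory}\label{ssec:tools}
A \emph{plot} is a $\cC$-mapping defined on an open subset of a Banach space. We use the following results of \cite{KMR}, where $U,V$ are $c^\infty$-open in convenient vector spaces and $F$ is convenient.
\begin{enumerate}
\item[(a)] Between Banach spaces, $\cC$ is described by \eqref{eq:est}. A mapping $f:U\to F$ is $\cC$ if and only if $\ell\circ f\circ c$ is $\cC$ for all plots $c$ and all continuous linear functionals $\ell$. The $\cC$-mappings are smooth and closed under composition (Section 4).
\item[(b)] $\cC(V,F)$ is convenient and $\cC(U,\cC(V,F))\cong\cC(U\times V,F)$ (Theorem 5.2).
\item[(c)] A linear mapping from a convenient vector space to $\cC(U,F)$ is bounded if its composites with all point evaluations are bounded (Theorem 6.1).
\item[(d)] Bounded multilinear mappings are $\cC$. So is the derivative of a $\cC$-mapping, as a mapping into the space of bounded operators (Proposition 8.3).
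\item[(e)] If $\cC\supseteq C^\omega$, the inverse and implicit function theorems hold for $\cC$-mappings between Banach spaces (Section 9.2).
\item[(f)] If $\cC\supseteq C^\omega$, the $\cC$-sections of a vector bundle $Y\to X$ form a convenient vector space $\Gamma(Y)$, and $c:D\to\Gamma(Y)$ is a plot if and only if $c^\wedge:D\times X\to Y$ is $\cC$. Base and fiber may be infinite dimensional (Section 9.4).
\end{enumerate}
We add a simple observation.
\begin{enumerate}
\item[(g)] If $f:V\to F$ is $\cC$ between Banach spaces and $I$ is a compact interval, then $f_*:C(I,V)\to C(I,F)$ is $\cC$.
\end{enumerate}
Indeed, $d^k(f_*)=(d^kf)_*$, and the curves in a compact subset of $C(I,V)$ lie in one compact subset of $V$.

\subsection{Charts for spaces of mappings}
\emph{Until the end of Section \ref{sec:spray} we assume $\cC\supseteq C^\omega$.} Let $A$ be compact and $f\in\cC(A,B)$. A \emph{tubular neighborhood} of $f$ is a $\cC$-diffeomorphism $\Phi$ over $A$, from an open neighborhood $O$ of the zero section of $f^*TB$ onto an open subset of $A\times B$, with $\Phi(0_x)=(x,f(x))$. The next lemma is the usual construction of charts; compare \cite[Section 9]{KMR}.

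\begin{lemma}\label{lem:chart}
If each $f\in\cC(A,B)$ has a tubular neighborhood, then the exponential law holds for $(A,B)$, and $\cC(A,B)$ is modeled on the spaces $\Gamma(f^*TB)$.
\end{lemma}

\begin{demo}{Proof}
Let $U_\Phi$ be the set of all $g$ with graph in $\Phi(O)$, and put $u_\Phi(g)=\Phi^{-1}\circ(\Id,g)$. By (f) and compactness of $A$, the sections with image in a given open subset of $f^*TB$ form a $c^\infty$-open set. So the chart changes $s\mapsto\Phi_2^{-1}\circ\Phi_1\circ s$ have open domains. They preserve plots by (f), hence are $\cC$. The resulting topology is finer than that of pointwise convergence, hence Hausdorff.

By (f), evaluation is $\cC$ in each chart, so $g^\wedge$ is $\cC$ whenever $g:P\to\cC(A,B)$ is. Conversely, let $g^\wedge$ be $\cC$. Then $g^{-1}(U_\Phi)$ is open by compactness of $A$, and $u_\Phi\circ g$ preserves plots by (f).
\qed\end{demo}

In the non-quasianalytic case it suffices to use the rescaling known from the uniqueness proof for tubular neighborhoods.

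\begin{proposition}\label{prop:nq}
If $\cC$ is non-quasianalytic, $A$ is compact, and $B$ is any manifold, then each $f\in\cC(A,B)$ has a tubular neighborhood.
\end{proposition}

\begin{demo}{Proof}
Call a \emph{tube} over an open set $U\subseteq A$ the germ along the zero section of a diffeomorphism as above, with $A$ replaced by $U$, whose fiber derivative along the zero section is the identity. The charts of $B$ give tubes locally. By induction it suffices to show: if $\Phi_1,\Phi_2$ are tubes over $U_1,U_2$ and $K\subseteq U_1\cup U_2$ is compact, then there is a tube over a neighborhood of $K$.

Over $U_1\cap U_2$ let $\gamma=\Phi_1^{-1}\circ\Phi_2$, $\gamma_\lambda(v)=\lambda^{-1}\gamma(\lambda v)$ for $\lambda\ne0$, and $\gamma_0=\Id$. In a local trivialization the fiber component of $\gamma_\lambda$ is $\int_0^1\partial_v\gamma(x,s\lambda v)v\,ds$. By (b) and (d) it is $\cC$ in $(\lambda,x,v)$ near $\{v=0\}$. The same holds for its inverse $(\gamma^{-1})_\lambda$.

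Choose $\chi\in\cC(A,\R)$ which is $0$ on an open set $W_1\subseteq U_1$ containing $K\setminus U_2$, and $1$ on an open set $W_2\subseteq U_2$ containing $K\setminus U_1$. Take $\Phi_1$ over $W_1$, $\Phi_2$ over $W_2$, and $v_x\mapsto\Phi_1(\gamma_{\chi(x)}(v_x))$ over $W_3=U_1\cap U_2$. These tubes agree over the overlaps.

To glue them, cover $K$ by open sets $W_i'$ with $\overline{W_i'}\subseteq W_i$. Over $\bigcup W_i'$ keep those $v_x$ near which the representatives with $x\in\overline{W_i'}$ are all defined and equal. This is an open neighborhood of the zero section. The inverses are glued in the same way, and two mutually inverse germs restrict to a diffeomorphism.
\qed\end{demo}

\section{A nonlinear Cousin problem}\label{sec:cousin}

In this section $E,G,P$ are real Banach spaces.

\subsection{The Poisson integral}
Let $\mathsf P_s$, $s>0$, be the Poisson kernel of the half space $\R^d\times(0,\infty)$, and let $\mathsf P_0$ be the Dirac measure. For $g\in C_c^\infty(\R^d,G)$ put
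\[
\tilde g(x,\sigma)=(\mathsf P_{\sigma^2}*g)(x),\qquad (x,\sigma)\in\R^d\times\R .
\]
For open $U\subseteq\R^d$ let $\tilde U=\{(x,\sigma):x\in U\text{ or }\sigma\neq0\}$.

\begin{lemma}\label{lem:poisson}
\thetag1 The mapping $\tilde g$ is smooth. If $g$ is $\cC$ on $U$, then $\tilde g$ is $\cC$ on $\tilde U$.

\thetag2 Let $U_1\subseteq\R^d$ and $D\subseteq P$ be open, let $F\in\cC(U_1\times D,G)$, and let $\theta\in C_c^\infty(U_1)$ be $1$ on $U$. Then $(x,\sigma,p)\mapsto(\theta F(\cdot,p))^\sim(x,\sigma)$ is $\cC$ on $\tilde U\times D$.
\end{lemma}

\begin{demo}{Proof}
We may assume $G=\R$.

\thetag1 For $h\in C_c^\infty(\R^d)$ we have $\partial_x^\alpha\partial_s^{2j}(\mathsf P_s*h)=\mathsf P_s*\partial^\alpha(-\Delta)^jh$. For odd orders in $s$ use the inequality $|\psi'|\le2\sup|\psi|+\sup|\psi''|$ on $(0,\infty)$. Thus the partial derivatives of order $n-1$ of $\mathsf P_s*h$ are bounded by $3d^n\|h\|_{C^n}$. In particular $v(x,s)=(\mathsf P_s*g)(x)$ is smooth up to $s=0$, so $\tilde g$ is smooth. For $s>0$ the function $v$ is harmonic, hence real analytic.

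Let $K\subseteq U$ be compact. By \cite[Theorem 1.4.2]{Hormander} there are smooth functions $0\le\chi_n\le1$, equal to $1$ on a fixed neighborhood of $K$ and supported in a fixed compact subset of $U$, with $|\partial^\alpha\chi_n|\le(C_0n)^{|\alpha|}$ for $|\alpha|\le n$, where $C_0\ge1$. Since $k!M_k\le(nm_n)^k$ for $k\le n$, the Leibniz rule and \eqref{eq:est} give
\[
\|\chi_ng\|_{C^n}\le C(C_0n+\rho nm_n)^n\le Ce^n(\rho+C_0/m_n)^n\,n!\,M_n .
\]
The kernel is a constant multiple of $s(|x-y|^2+s^2)^{-(d+1)/2}$. So $\mathsf P_s*((1-\chi_n)g)$ extends holomorphically to a fixed complex neighborhood of $K\times[0,1]$, with a bound independent of $n$, and Cauchy's estimates apply to it.

Since $m_n\ge1$, and $m_n\to\infty$ in the Beurling case, $v$ satisfies the estimates of the class on $K\times[0,1]$. By Fa\`a di Bruno's formula (see \cite[Section 2]{KMR}), so does $v(x,\sigma^2)$ on $K\times[-1,1]$.

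\thetag2 By \thetag1 and (c), the linear mapping $g\mapsto(\theta g)^\sim$ is bounded from $\cC(U_1,\R)$ to $\cC(\tilde U,\R)$. Now apply (b) twice.
\qed\end{demo}

\subsection{Holomorphic discs}
Let $\D$ be the open unit disc and $I=[-1,1]$, and write $z=\xi+i\eta$. Complexifications are normed so that $\max(\|a\|,\|b\|)\le\|a+ib\|\le\|a\|+\|b\|$. Let $\cL(E)$ be the real Banach space of all continuous $h:\overline\D\to E_{\mathbb C}$ with $h(\bar z)=\overline{h(z)}$ and
\[
\|h\|=\sup_{z}\|h(z)\|+\sup_{z\in\overline\D,\ t\in I,\ z\ne t}\frac{\|h(z)-h(t)\|}{|z-t|}<\infty .
\]
Let $\cH(E)$ be the closed subspace of those $h$ which are holomorphic in $\D$. Let $\cL_0(E)$ be the closed subspace of those which vanish on $I$; on it we use the equivalent norm $\|h\|_0=\sup_{\eta\neq0}\|h(z)\|/|\eta|$.

The Cauchy transform
\[
\mathsf Ch(z)=\frac1\pi\int_\D\frac{h(\zeta)}{z-\zeta}\,d\lambda(\zeta)
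\]
is continuous on $\mathbb C$, bounded by $2\sup\|h\|$, and holomorphic off the support of $h$. It satisfies $\bar\partial\mathsf Ch=h$ in $\D$ in the sense of distributions. It is bounded from $\cL_0(E)$ to $\cL(E)$, because for $t\in I$
\[
\|\mathsf Ch(z)-\mathsf Ch(t)\|\le\frac{|z-t|}\pi\int_\D\frac{\|h(\zeta)\|\,d\lambda(\zeta)}{|t-\zeta|\,|z-\zeta|}\le2\|h\|_0\,|z-t| .
\]

\begin{proposition}[Action on discs]\label{prop:disc}
Let $V\subseteq E$ be open and $F\in\cC(V,G)$. Let $\mathcal K\subseteq\cH(E)$ be compact, with $u(I)\subseteq V$ for all $u\in\mathcal K$. Then there are an open neighborhood $\cU$ of $\mathcal K$ and a $\cC$-mapping $\cN:\R\times\cU\to\cH(G)$ with the following properties.
\begin{enumerate}
\item $\cN(t,u)(t)=F(u(t))$ for $t\in I$ and $u\in\cU$.
\item Let $u(I)$ lie in a closed affine subspace $E_0$ of $E$. If $F=0$ on $V\cap E_0$, then $\cN(t,u)=0$. If $dF(y)$ vanishes on a closed linear subspace $E_1$ for all $y\in V\cap E_0$, then $\partial_u\cN(t,u)$ vanishes on $\cH(E_1)$.
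\end{enumerate}
\end{proposition}

\begin{demo}{Proof}
Let $K$ be the compact set $\bigcup_{u\in\mathcal K}u(I)$. In the Roumieu case $F$ satisfies \eqref{eq:est} with fixed $C$ and $\rho$ on an open neighborhood $V_0\subseteq V$ of $K$. Otherwise there would be points $y_j\in V$ within $1/j$ of $K$ at which it fails for $C=\rho=j$, although $K\cup\{y_j:j\ge1\}$ is compact. In the Beurling case put $V_0=V$.

Let $\cU=\{u:\|u\|<R,\ u(I)\subseteq V_0\}$, with $R\ge1$ so large that $\mathcal K\subseteq\cU$. In all estimates below $u$ runs through a compact subset of $\cU$. Then \eqref{eq:est} holds for $F$ on the sets $u(I)$, with the fixed $\rho$ in the Roumieu case and with every $\rho>0$ in the Beurling case.

\smallskip\noindent\emph{Step 1: Taylor terms.}
Put $\delta u(z)=u(z)-u(\xi)$. Then $\|\delta u(z)\|\le|\eta|\,\|u\|$, and $\|u'(\xi)\|\le\|u\|$ for $|\xi|<1$. Define
\[
T_k(z)=\frac1{k!}d^kF(u(\xi))\bigl(\delta u(z)^k\bigr),\qquad
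D_k(z)=\frac1{2\,k!}d^{k+1}F(u(\xi))\bigl(u'(\xi),\delta u(z)^k\bigr).
\]
Since $\bar\partial\,\delta u=-u'(\xi)/2$, we have $\bar\partial T_k=D_k-D_{k-1}$ in $\D$, where $D_{-1}=0$.

By (d) and (g), $F\circ u$ and its derivative $dF(u)u'$ are $\cC$-mappings of $u$ into the bounded continuous functions on $(-1,1)$. Hence $T_0:\cU\to\cL(G)$ is $\cC$. For $k\ge1$, the terms $T_k$ and $D_k$ are bounded multilinear expressions in $u$ and in $d^kF\circ u|_I$, respectively $d^{k+1}F\circ u|_I$. So they are smooth mappings $\cU\to\cL_0(G)$.

By the Leibniz rule, the value at $z$ of an $n$-th derivative of $T_k$ in unit directions is bounded by
\begin{multline*}
(2R|\eta|)^k\sum_{l\le\min(k,n)}\binom nl\frac{\sup_{u(I)}\|d^{k+n-l}F\|}{(k-l)!}\\
\le C(2R|\eta|)^k\,n!\,M_{k+n}\sum_{l\le\min(k,n)}\frac{(k+n-l)!}{l!\,(k-l)!\,(n-l)!}\,\rho^{k+n-l}.
\end{multline*}
The multinomial coefficient is at most $3^{k+n-l}$, and $k+n-l\ge(k+n)/2$. Moreover, $2D_k$ is the term $T_k$ formed with $dF$ and applied to $u'(\xi)$. With \eqref{eq:mg} we obtain, for $k\ge1$,
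\begin{equation}\label{eq:TD}
\|\partial_u^nT_k(z)\|+\|\partial_u^nD_k(z)\|\le C\tau^{k+n}\,|\eta|^kM_k\;n!\,M_n .
\end{equation}
Here $\tau=c\max(\rho,\sqrt\rho)$, and $c$ depends only on $R$ and $M$.

\smallskip\noindent\emph{Step 2: The series.}
Let $\Theta=1$ in the Beurling case, and fix $\Theta>\max(1,eH\tau)$ in the Roumieu case. Put $\nu_0=\nu_1=0$ and $\nu_k=\Theta km_k$ for $k\ge2$. For $\eta\ne0$ let
\[
\omega_k=e^{i\nu_k\sgn(\eta)(z-t)},\qquad
\beta_k=\frac{\omega_k-\omega_{k+1}}{z-t}=-i\sgn(\eta)\int_{\nu_k}^{\nu_{k+1}}e^{i\nu\sgn(\eta)(z-t)}\,d\nu .
\]
These functions are multipliers of $\cL_0(G)$ which depend smoothly on $t\in\R$. For $k\ge1$ their $j$-th derivatives in $t$ are bounded by $\nu_{k+1}^{j+1}e^{-\nu_k|\eta|}$. We define
\begin{equation}\label{eq:N}
\cN(t,u)=T_0+\sum_{k\ge1}\omega_kT_k-(z-t)\,\mathsf C\Bigl(\sum_{k\ge1}\beta_kD_k\Bigr).
\end{equation}
The inequality $x^{k-1}e^{-x}\le(k-1)!$ for $x\ge0$ gives
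\[
M_k|\eta|^{k-1}e^{-\nu_k|\eta|}\le\Theta^{1-k}m_k\le\Theta^{-k}\nu_{k+1};
\]
this is trivially true for $k=1$ as well. Together with \eqref{eq:TD} we get
\[
\|\partial_t^j\partial_u^n(\omega_kT_k)\|_0+\|\partial_t^j\partial_u^n(\beta_kD_k)\|_0
\le C(\tau/\Theta)^k\,\nu_{k+1}^{j+2}\,\tau^nn!\,M_n .
\]
For any $r>0$ we have $k^j\le r^jj!\,e^{k/r}$, and so by \eqref{eq:mg}
\[
\nu_k^j\le(He^{1/r})^k\,(\Theta Hr)^j\,j!\,M_j .
\]
If $\tau He^{1/r}<\Theta$, the sum over $k$ of the above bounds is therefore at most
\[
C(\Theta Hr)^{j+2}(j+2)!\,M_{j+2}\;\tau^nn!\,M_n .
\]
In the Roumieu case take $r=1$. In the Beurling case take first $r$ and then $\tau$ arbitrarily small. So both series in \eqref{eq:N} converge with all derivatives, uniformly on compact sets. By \eqref{eq:mg}, $\cN$ is a $\cC$-mapping into $\cL(G)$.

\smallskip\noindent\emph{Step 3: The properties.}
Each $\omega_kT_k$ is continuous in $\D$ and smooth up to the real axis from either side. Hence $\bar\partial(\omega_kT_k)=\omega_k(D_k-D_{k-1})$ in the sense of distributions. Truncate both sums in \eqref{eq:N} at $k=n$. Since $\omega_0=\omega_1=1$, the $\bar\partial$-derivative of the result is
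\[
\sum_{k=0}^n\omega_k(D_k-D_{k-1})-\sum_{k=0}^n(\omega_k-\omega_{k+1})D_k=\omega_{n+1}D_n .
\]
By the estimates of Step 2 this tends to $0$ uniformly. Thus $\cN(t,u)$ is holomorphic.

At $z=t\in I$ only $T_0$ contributes to \eqref{eq:N}, which gives \thetag1. In the situation of \thetag2, the identity theorem shows that $\delta u(z)$ and $u'(\xi)$ lie in the complexified direction space of $E_0$. So all $T_k$ and $D_k$ vanish under the first assumption, and their derivatives along $\cH(E_1)$ vanish under the second.
\qed\end{demo}

\subsection{Splitting}
Let $\chi$ be a smooth function of $\xi$ which is $0$ for $\xi\le-1/2$ and $1$ for $\xi\ge1/2$. The classical solution of the additive Cousin problem for $h\in\cH(G)$ is
\[
\Pi^-h=\mathsf C(h\bar\partial\chi)-\chi h,\qquad \Pi^+h=\mathsf C(h\bar\partial\chi)+(1-\chi)h .
\]
We have $\Pi^+-\Pi^-=\Id$. The function $\Pi^\pm h$ is holomorphic and bounded by $C\|h\|$ on $\D\cup\{\pm\xi>1/2\}$. By Cauchy's estimates, $(t,h)\mapsto\Pi^\pm h(t)$ is $\cC$ for real $t$ with $\pm t>-1$.

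The operators $\Pi^\pm$ are also bounded on $\cH(G)$. Indeed, the Lipschitz estimate at $t\in I$ follows from Cauchy's estimates if $|t|\le3/4$. If $|t|>3/4$, it holds for each of the two summands, since $\mathsf C(h\bar\partial\chi)$ is bounded on $\mathbb C$ and holomorphic within distance $1/4$ of $t$.

\begin{theorem}[Nonlinear splitting]\label{thm:split}
Let $K\subseteq\R^d$ be compact, $\phi$ a real polynomial, and $U$ an open neighborhood of $K\cap\{|\phi|\le2\}$. Let $P_0\subseteq P$ and $G_0\subseteq G$ be open balls about $0$. Suppose that $F=F(x,p,a)\in\cC(U\times P_0\times G_0,G)$ satisfies
\[
F(\cdot,0,0)=0,\qquad\partial_aF(\cdot,0,0)=0 .
\]
Then there are an open set $W\supseteq K$, a ball $P_1\subseteq P_0$ about $0$, and $\cC$-mappings $a^\pm:(W\cap\{\pm\phi>-1\})\times P_1\to G$ such that
\begin{equation}\label{eq:split}
a^+(x,p)-a^-(x,p)=F(x,p,a^-(x,p))\qquad\text{if }|\phi(x)|<1 .
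\end{equation}
Moreover, $a^\pm(\cdot,p)=0$ whenever $F(\cdot,p,0)=0$, and $\partial_pa^\pm(\cdot,0)v=0$ whenever $\partial_pF(\cdot,0,0)v=0$.
\end{theorem}

\begin{demo}{Proof}
Choose $\theta\in C_c^\infty(U)$ which is $1$ on an open set $U'\supseteq K\cap\{|\phi|\le2\}$. Then $W_0=U'\cup\{|\phi|>2\}$ contains $K$. If $x\in W_0$ and $|t|<2$, then $x\in U'$ or $t\ne\phi(x)$. By Lemma \ref{lem:poisson},
\[
\hat F(x,t,p,a)=(\theta F(\cdot,p,a))^\sim(x,t-\phi(x))
\]
is $\cC$ on $W_0\times(-2,2)\times P_0\times G_0$. It equals $F(x,p,a)$ if $t=\phi(x)$. Being linear in $F$, it inherits each of the vanishing properties in the statement.

Apply Proposition \ref{prop:disc} to $\hat F$ and the discs $z\mapsto(x,z,0,0)$ with $x\in K$. Put
\[
\Psi(x,p,h)=\cN\bigl(\phi(x),\ z\mapsto(x,z,p,\Pi^-h(z))\bigr)\in\cH(G).
\]
This is a $\cC$-mapping near $K\times\{0\}\times\{0\}$ in $\R^d\times P\times\cH(G)$. By Proposition \ref{prop:disc}(2), $\Psi(x,0,0)=0$ and $\partial_h\Psi(x,0,0)=0$. So, for $x$ in a neighborhood $W$ of $K$ and $p$ in a small ball $P_1$, the mapping $\Psi(x,p,\cdot)$ is a contraction of a fixed small ball of $\cH(G)$. Its fixed point $h(x,p)$ is $\cC$ in $(x,p)$ by (e). Define
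\[
a^\pm(x,p)=\bigl(\Pi^\pm h(x,p)\bigr)(\phi(x)).
\]
These are $\cC$-mappings on the required sets. If $|\phi(x)|<1$, Proposition \ref{prop:disc}(1) gives
\[
a^+-a^-=h(x,p)(\phi(x))=\hat F(x,\phi(x),p,a^-)=F(x,p,a^-).
\]
The last assertions follow from Proposition \ref{prop:disc}(2), from the uniqueness of the fixed point, and from $\partial_ph(x,0)=\partial_p\Psi(x,0,0)$.
\qed\end{demo}

\section{Sprays in Banach manifolds}\label{sec:spray}

Let $B$ be a Banach manifold and $K\subseteq\R^d$ compact. A \emph{spray} over $K$ is a $\cC$-mapping $S(x,w)$ from a neighborhood of $K\times\{0\}$ in $\R^d\times G$ to $B$, for some Banach space $G$, such that $\partial_wS(x,0)$ has a bounded right inverse for each $x\in K$. Its \emph{core} is $S(\cdot,0)$. We call two mappings $C^1$-close on $K$ if their $1$-jets are uniformly close at the points of $K$, in finitely many fixed charts.

\begin{proposition}\label{prop:spray}
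Let $f$ be a smooth mapping from a neighborhood of $K$ to $B$. There are sprays over $K$ whose cores are arbitrarily $C^1$-close to $f$ on $K$. If $f$ is $\cC$, there is a spray whose core equals $f$ near $K$.
\end{proposition}

\begin{demo}{Proof}
Let chart domains $B_1,\dots,B_n$ cover $f(K)$. We use induction on $n$, starting with $n=0$ and $K=\emptyset$. Identify $B_n$ with an open subset of a Banach space $E$. By the Weierstrass theorem there is a polynomial $\phi$ with $\phi<-4$ on $K\setminus f^{-1}(B_n)$ and $\phi>4$ on the disjoint compact set $K\setminus f^{-1}(B_1\cup\dots\cup B_{n-1})$. Put
\[
K_1=K\cap\{\phi\le4\},\qquad K_2=K\cap\{\phi\ge-4\},\qquad K_0=K\cap\{|\phi|\le2\}.
\]
Then $f(K_2)\subseteq B_n$. By induction there is a spray $S_1$ over $K_1$, with parameter space $G$, whose core $f_1$ is as close to $f$ as we wish. If $f$ is $\cC$ we take $f_1=f$.

\smallskip\noindent\emph{A second spray.}
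Fix a smooth $\kappa:\R\to[0,1]$ which is $1$ on $(-\infty,5/2]$ and $0$ on $[3,\infty)$. Choose $q\in C_c^\infty(\R^d,E)$ and $L\in C_c^\infty(\R^d,L(G,E))$ with
\[
q=\kappa(\phi)f_1+(1-\kappa(\phi))f\ \text{ near }K_2,\qquad L=\partial_wS_1(\cdot,0)\ \text{ near }K_0 .
\]
Then $q=f_1$ near $K_0$, and $q$ is $C^1$-close to $f$ on $K_2$; in particular $q(K_2)\subseteq B_n$. For $w\in G$ and $y\in E$ put
\[
S_2(x,\sigma,w,y)=\tilde q(x,\sigma)+\tilde L(x,\sigma)w+\sigma y .
\]
If $f$ is $\cC$, we use $f(x)$ instead of $\tilde q(x,\sigma)$. By Lemma \ref{lem:poisson}, $S_2$ is smooth for $x$ near $K_2$, and it is $\cC$ where $\sigma\neq0$ or $x$ is near $K_0$.

Near each point of $K_0$ a constant operator $R_0\in L(E,G)$ satisfies $\|LR_0-\Id\|<1/2$. A continuous partition of unity and the Weierstrass theorem give a polynomial mapping $R_0$ with this property on all of $K_0$. Then $R=R_0(\tilde LR_0)^{-1}$ is $\cC$ near $K_0\times\{0\}$, and $\tilde LR=\Id$.

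\smallskip\noindent\emph{Gluing.}
With $p=(\sigma,w,y)$ define
\[
F(x,p,a)=R(x,\sigma)\bigl(S_1(x,w+a)-S_2(x,\sigma,w+a,y)\bigr).
\]
For $x$ near $K_0$, the mapping $F$ and its first derivatives in $a$, $w$, and $y$ vanish at $(x,0,0)$. Let $a^\pm$ be given by Theorem \ref{thm:split}. Applying $\tilde L$ to \eqref{eq:split} we find
\[
S_1\bigl(x,w+a^-(x,p)\bigr)=S_2\bigl(x,\sigma,w+a^+(x,p),y\bigr)\qquad\text{if }|\phi(x)|<1 .
\]
Fix a small $\sigma\ne0$. Use the left side where $\phi\le0$ and the right side where $\phi\ge0$. This defines a $\cC$-mapping $S(x,w,y)$ into $B$ near $K\times\{0\}$.

At $p=0$, the mappings $a^\pm$ and their first derivatives in $x$, $w$, and $y$ vanish. So for small $\sigma$ the mapping $(w,y)\mapsto(w+a^\pm,y)$ has an invertible derivative at $0$, for all $x\in K\cap\{\pm\phi\ge0\}$. The operator $\partial_wS_1(x,w)$ is right invertible for small $w$, and $\partial_yS_2=\sigma\Id$. Hence $S$ is a spray.

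As $\sigma\to0$, its core converges in the $C^1$ sense to $f_1$ on $K\cap\{\phi\le0\}$ and to $q$ on $K\cap\{\phi\ge0\}$. If $f$ is $\cC$, then $F(\cdot,(\sigma,0,0),0)=0$. Thus $a^\pm(\cdot,(\sigma,0,0))=0$, and the core is $f$.
\qed\end{demo}

\begin{theorem}\label{thm:tub}
If $A$ is compact and $B$ is a Banach manifold, then each $f\in\cC(A,B)$ has a tubular neighborhood.
\end{theorem}

\begin{demo}{Proof}
By Whitney \cite{Whitney} there are a compact real analytic submanifold $A'\subseteq\R^d$ and a $C^\infty$-diffeomorphism $\psi:A'\to A$. Let $r$ be the real analytic nearest point retraction onto $A'$. Proposition \ref{prop:spray}, applied to $\psi\circ r$, gives a $\cC$-mapping $A'\to A$ so $C^1$-close to $\psi$ that it is a diffeomorphism. Its inverse is $\cC$ by (e). So we may assume $A=A'$. By the same proposition, every smooth mapping from $A$ to a Banach manifold is a $C^1$-limit of $\cC$-mappings.

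Let $S$ be a spray over $A$ with core $f\circ r$, and put $L_x=\partial_wS(x,0):G\to T_{f(x)}B$. The set
\[
Z=\{(x,R):x\in A,\ R\in L(T_{f(x)}B,G),\ L_xR\text{ is invertible}\}
\]
is open in a Banach vector bundle over $A$, which is of class $\cC$ by (d). A smooth partition of unity gives a smooth section of $\pi:Z\to A$ consisting of right inverses of $L$. Approximate it by a $\cC$-mapping $g:A\to Z$ so well that $\pi\circ g$ is a diffeomorphism. Then $g\circ(\pi\circ g)^{-1}$ is a $\cC$-section $x\mapsto R_x$ of $Z$.

The mapping $\Phi(v_x)=(x,S(x,R_xv_x))$ is a local $\cC$-diffeomorphism at each point of the zero section of $f^*TB$, by (e). It respects fibers and $A$ is compact, so it is injective near the zero section.
\qed\end{demo}

The first paragraph of this proof also provides each compact manifold with a Riemann metric of class $\cC$.

\section{The exponential law}\label{sec:exp}

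By a \emph{complete Riemannian manifold} we mean a manifold modeled on a Hilbert space, possibly finite dimensional, with a strong Riemann metric of class $\cC$ whose geodesic distance induces the topology and is complete.

As in \cite[Section 9]{KMR}, a $\cC$-Lie group $G$ is \emph{$\cC$-regular} if two conditions hold. Each $Y\in\cC(\R,\mathfrak g)$ is the right logarithmic derivative of a (unique) $\cC$-curve $\gamma$ with $\gamma(0)=e$, and the mapping $\operatorname{evol}:Y\mapsto\gamma(1)$ is $\cC$. Examples are convenient vector spaces and the groups of $\cC$-diffeomorphisms of compact manifolds.

\begin{theorem}[Exponential law]\label{thm:main}
Let $M$ be log-convex and of moderate growth, and let $\cC$ be $C^{(M)}$ or $C^{\{M\}}$.
\begin{enumerate}
\item The exponential law holds for all pairs $(A,B)$ with $A$ compact and $B$ a Banach manifold if and only if $\cC\supseteq C^\omega$.
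\item It holds for all pairs $(A,B)$ with $A$ compact and $B$ arbitrary if and only if $\cC$ is non-quasianalytic.
\item Let $\cC\supseteq C^\omega$. Let $\pi:X\to A$ be a vector bundle with convenient fiber over a compact manifold, $N$ a compact manifold or a complete Riemannian manifold, and $G$ a $\cC$-regular Lie group. Then the law holds for $(X,N\times G)$.
\end{enumerate}
\end{theorem}

\begin{demo}{Proof}
In \thetag1 and \thetag2, sufficiency follows from Lemma \ref{lem:chart}, Theorem \ref{thm:tub}, and Proposition \ref{prop:nq}; note that a non-quasianalytic class contains $C^\omega$. Necessity is shown in Examples \ref{ex:frechet} and \ref{ex:entire}. In \thetag3 we may treat the two factors separately.

\smallskip\noindent\emph{The target $G$.}
Translating a chart at $e$ gives tubular neighborhoods, so the law holds for $(A,G)$. Let $\cC_0(X,\mathfrak g)$ be the convenient vector space of all $\cC$-mappings which vanish on the zero section. To $f\in\cC(X,G)$ assign $(g,h)\in\cC(A,G)\times\cC_0(X,\mathfrak g)$, where
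\[
g(a)=f(0_a),\qquad h(x)=\int_0^1\partial_t\bigl(f(tx)\bigr)\,f(tx)^{-1}\,dt .
\]
Then $\partial_t(h(tx))$ is the logarithmic derivative of $t\mapsto f(tx)$. So the assignment is bijective, with inverse $f(x)=\operatorname{evol}\bigl(t\mapsto\partial_t(h(tx))\bigr)\,g(\pi(x))$. By (b) and (d), both formulas preserve the class $\cC$, also in the presence of a parameter. With (f) this proves the law for $(X,G)$.

\smallskip\noindent\emph{The target $N$.}
By the remark after Theorem \ref{thm:tub} we may assume that $N$ is complete Riemannian. Let $\mathcal M$ be the set of all $h\in\cC(X,TN)$ for which there is $g\in\cC(A,N)$ with $h(X_a)\subseteq T_{g(a)}N$ and $h(0_a)=0$ for all $a\in A$.

Let $\Phi$ be a tubular neighborhood of $g_0\in\cC(A,N)$. For $g\in U_\Phi$, the fiber derivative of $\Phi$ at $u_\Phi(g)(a)$ identifies $T_{g_0(a)}N$ with $T_{g(a)}N$. This identifies the part of $\mathcal M$ over $U_\Phi$ with $U_\Phi\times\Gamma_0$. Here $\Gamma_0\subseteq\Gamma(\pi^*g_0^*TN)$ is the closed subspace of all sections which vanish on the zero section of $X$. As in Lemma \ref{lem:chart}, these charts make $\mathcal M$ a manifold, and a mapping $P\to\mathcal M$ is $\cC$ if and only if the associated mapping $P\times X\to TN$ is $\cC$. We shall identify $\mathcal M$ with $\cC(X,N)$.

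Cartan's development relates smooth curves $\gamma:\R\to N$ with $\gamma(0)=b$ to smooth curves $c:\R\to T_bN$ with $c(0)=0$. The relation is
\begin{equation}\label{eq:dev}
\gamma'=\tau c',\qquad\nabla_{\gamma'}\tau=0,\qquad\tau(0)=\Id,
\end{equation}
where $\tau(t):T_bN\to T_{\gamma(t)}N$ is parallel transport. Clearly $\gamma$ determines $c$.

Given $c$, \eqref{eq:dev} is an ordinary differential equation for $(\gamma,\tau)$, and its solution exists for all $t$. Indeed, $\tau$ is isometric, so $\gamma$ has the same speed as $c$. By completeness $\gamma$ converges at a finite end point of its interval of existence. In a chart at the limit, $\tau$ and $\tau'$ are bounded. So $\tau$ converges as well, and the solution continues. Thus development is a bijection. It commutes with the reparametrizations $t\mapsto\lambda t$.

For $h\in\mathcal M$ let $f(x)=\gamma(1)$, where $\gamma$ corresponds to $c(t)=h(tx)$. For $f\in\cC(X,N)$ let $h(x)=c(1)$, where $c$ corresponds to $\gamma(t)=f(tx)$. By the compatibility with reparametrizations, these constructions are inverse to each other.

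It remains to see that both preserve the class $\cC$, also with a parameter in $P$. After composing with a plot in $P\times X$, each is given by the flow of a $\cC$ vector field on a Banach manifold, the time and the variable of the plot being treated as additional coordinates. Such flows are $\cC$, by Robbin's argument \cite{Robbin}. Namely, for a vector field $Y$ on an open subset $V$ of a Banach space, consider the equation
\[
u(s)=y+t\int_0^sY(u(s'))\,ds',\qquad u\in C([0,1],V).
\]
By (e) and (g), its solution depends in a $\cC$ way on $(t,y)$ near $t=0$, and $u(1)$ is the value of the flow at $(t,y)$. The flow property extends this to all times.
\qed\end{demo}

\begin{corollary}[Canonical diffeomorphisms]
There is a $\cC$-diffeomorphism
\[
\cC(X_1,\cC(X_2,B))\cong\cC(X_1\times X_2,B)
\]
in each of the following cases:
\begin{enumerate}
\item $\cC\supseteq C^\omega$, the $X_i$ are compact, and $B$ is a Banach manifold.
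\item $\cC$ is non-quasianalytic, the $X_i$ are compact, and $B$ is arbitrary.
\item $\cC\supseteq C^\omega$, the $X_i$ are convenient vector spaces or convenient vector bundles over compact manifolds, and $B=N\times G$ is as in Theorem \ref{thm:main}.
\end{enumerate}
\end{corollary}

\begin{demo}{Proof}
The law holds for $(X_2,B)$ and for $(X_1\times X_2,B)$. The first fact gives the bijection. Both together show that the structure transported from the right side satisfies the law for $(X_1,\cC(X_2,B))$.
\qed\end{demo}

\section{Failure of the exponential law}\label{sec:ex}

In the first two examples the space of mappings has a singularity like that of the union of the coordinate axes.

\begin{lemma}\label{lem:cross}
Let $y=(y_1,y_2)\in\cC(B,\R^2)$ and $x_0\in X$. Let $f^1_\lambda,f^2_\lambda:X\to B$, $\lambda\in\R$, be $\cC$-families with $f_0^1=f_0^2$, $y\circ f^1_\lambda=(\lambda,0)$, and $y\circ f^2_\lambda=(0,\lambda)$. If the exponential law holds for $(X,B)$, then there is a $\cC$-family $f_\lambda$ with $f_0=f^1_0$ such that $(y_1y_2)(f_\lambda(x_0))\ne0$ for all small $\lambda\ne0$.
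\end{lemma}

\begin{demo}{Proof}
Add the two curves in a chart of $\cC(X,B)$ centered at $f_0^1$. Since $f\mapsto y(f(x_0))$ is smooth, the sum satisfies $y(f_\lambda(x_0))=(\lambda,\lambda)+o(\lambda)$.
\qed\end{demo}

\begin{example}[Fr\'echet targets]\label{ex:frechet}
Let $\cC\supseteq C^\omega$ be quasianalytic, and let $X$ be a manifold of finite positive dimension. There is an affine bundle $B\to X\times\R^2$ with nuclear Fr\'echet fiber such that the exponential law fails for $(X,B)$.
\end{example}

\begin{demo}{Proof}
By the Denjoy--Carleman theorem (see \cite[Section 2.1]{KMR}), $C^{\{M\}}$ is quasianalytic. Let $\alpha(t)=\exp(1/(1-t^2))$ for $|t|<1$, and consider the equations
\begin{equation}\label{eq:chain}
p_j+\alpha(t)\,q_j=q_{j+1},\qquad j\ge1 .
\end{equation}
Put $J=[-\frac12,\frac12]$. Let $J_j=[-2,\frac12]$ for odd $j$ and $J_j=[-\frac12,2]$ for even $j$.

\smallskip\noindent{\bf Claim.} {\it For each $n\ge1$ there is $\delta_n\in(0,1]$ with the following property. Suppose that $p_j,q_j\in C^\infty(J_j)$, $j\le n$, have $k$-th derivatives bounded by $n^{k+1}k!M_k$ for all $k$, and satisfy \eqref{eq:chain} on $J$ for $j<n$. If $|q_n|\le\delta_n$ on $J$, then $|q_1|\le1/n$ on $J$.}

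\smallskip
Otherwise the Arzel\`a--Ascoli theorem gives such functions with $q_n|_J=0$ and $q_1|_J\ne0$. Suppose that $q_{j+1}|_J=0$ and that $j$ is even. By quasianalyticity, $p_j+\alpha q_j=0$ on $(-\frac12,1)$. So $q_j=-p_j/\alpha$ is flat at the interior point $1$ of $J_j$, whence $q_j=0$. For odd $j$ argue at the point $-1$. Descending induction gives $q_1=0$, a contradiction. This proves the claim.

\smallskip
We may take $(\delta_n)$ decreasing. The sequence space
\[
\Lambda=\Bigl\{(v_n)_{n\ge1}:\ \sup_n\frac{n^k|v_n|}{\delta_{n+k}}<\infty\text{ for all }k\in\mathbb N\Bigr\}
\]
is a nuclear Fr\'echet space on which both shifts act continuously. Let $\Lambda_1\subseteq\Lambda^2$ be the closed subspace with coordinates $p_1,p_3,\dots$ and $q_3,q_5,\dots$. Let $\Lambda_2\subseteq\Lambda^2$ be the one with coordinates $p_2,p_4,\dots$ and $q_2,q_4,\dots$.

Choose a chart of $X$ onto the ball $\{|x|<9\}$. Put $t=|x|-4$, $X_1=\{|x|<5\}$, and $X_2=X\setminus\{|x|\le3\}$. Then $X_1\cap X_2=\{|t|<1\}$. We obtain $B$ by gluing $X_1\times\R^2\times\Lambda_1$ to $X_2\times\R^2\times\Lambda_2$ over $(X_1\cap X_2)\times\R^2$ according to \eqref{eq:chain}, where
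\[
q_1:=y_1y_2,\qquad (y_1,y_2)\in\R^2 .
\]
Given the coordinates of one parity, \eqref{eq:chain} determines first the $q_j$ and then the $p_j$ of the other parity. In both directions the transition is a continuous polynomial in $\alpha(t)$, $y$, and the fiber coordinates, so it is $\cC$. Over $\{y_1y_2=0\}$ it maps zero to zero. Thus $f^1_\lambda(x)=(x,(\lambda,0),0)$ and $f^2_\lambda(x)=(x,(0,\lambda),0)$ are families as in Lemma \ref{lem:cross}.

Let $\Sigma$ be a radial segment $\{|t|\le3\}$, with midpoint $x_0$. Let $f\in\cC(X,B)$ be such that its $X$-component $g$ is $C^1$-close to the identity on $\Sigma$. Then $t\circ g$ is a $\cC$-coordinate on $\Sigma$ which covers a neighborhood of $[-2,2]$, and $t(g(x_0))\in J$. In this coordinate the components $p_j,q_j$ of $f|_\Sigma$ are defined near $J_j$ and satisfy \eqref{eq:chain} on $J$.

The linear mapping $\Lambda\to\ell^\infty$, $v\mapsto(jv_j/\delta_j)_j$, is bounded. So by (a) there are $C$ and $\rho$ with
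\[
|p_j^{(k)}|,\ |q_j^{(k)}|\le C\,\frac{\delta_j}j\,\rho^kk!\,M_k\quad\text{on }J_j,\ \text{ for all }j\text{ and }k .
\]
The claim applies for every $n\ge\max(C,\rho)$. Hence $q_1=0$ on $J$, and in particular $(y_1y_2)(f(x_0))=0$. This contradicts the conclusion of Lemma \ref{lem:cross}.
\qed\end{demo}

\begin{example}[Entire functions]\label{ex:entire}
For $\cC=C^{(1)}$ the exponential law fails for a circle $A$ and a four dimensional manifold $B$.
\end{example}

\begin{demo}{Proof}
Let $A$ be the quotient of $(0,\infty)$ by $t\mapsto2t$. Let $B$ be the quotient of $(0,\infty)\times\R^2\times\R$ by
\[
(t,y,v)\mapsto(2t,y,v+y_1y_2).
\]
All chart changes are polynomial. The mappings $t\mapsto(t,(\lambda,0),0)$ and $t\mapsto(t,(0,\lambda),0)$ induce families as in Lemma \ref{lem:cross}.

Any $f\in\cC(A,B)$ which is homotopic to $f_0^1$ has a lift with $y(2t)=y(t)$ and $v(2t)=v(t)+y_1(t)y_2(t)$. These functions are restrictions of entire functions. Letting $t\to0$ shows first that $y$ is constant and then that $y_1y_2=0$. Now apply Lemma \ref{lem:cross}.
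\qed\end{demo}

Finally, the sources in Theorem \ref{thm:main}(3) cannot be combined with the targets in Theorem \ref{thm:main}(1). The second half of the following proof adapts the classical argument that $\ell^1$ has no $C^1$ bump function; compare \cite{LW}.

\begin{example}[Non-compact sources]
Let $B$ be the open unit ball of $\ell^1$. If $X$ carries an unbounded $\cC$-function $\varphi$, for instance if $X$ is a non-zero convenient vector space, then the exponential law fails for $(X,B)$.
\end{example}

\begin{demo}{Proof}
Suppose that it holds, and let $u$ be a chart of $\cC(X,B)$ centered at the zero mapping. Then $\beta(\lambda,v)=u(\sin(\lambda\varphi)v)$ is smooth near $(0,0)$ and vanishes if $\lambda=0$ or $v=0$. Put $\iota=\partial_v\partial_\lambda\beta(0,0)$, a bounded linear mapping on $\ell^1$.

The mappings $\operatorname{ev}_x\circ u^{-1}\circ\iota$, $x\in X$, are defined on one fixed ball about $0$ and have values in $B$. By the chain rule their derivatives at $0$ are $\varphi(x)\Id$. Taking $|\varphi(x)|$ large and rescaling, we obtain a smooth mapping $\psi:2B\to\ell^1$ with
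\[
\psi(0)=0,\qquad d\psi(0)=\Id,\qquad\|\psi\|\le\tfrac18 .
\]
Let $e_n$ be the unit vectors, and let $\tau(v)$ be the limit of $(d\psi(v)e_n)_n$ along a free ultrafilter. It is a bounded linear functional of $d\psi(v)$. So $\tau$ is smooth, and $\tau(0)=1$. On $\overline B$ consider
\[
\Xi(v)=\tfrac14\|v\|-\|\psi(v)\|+2(\tau(v)-1)^2 .
\]
Ekeland's principle \cite{Ekeland} gives a point $v$ with $\Xi(v)\le\Xi(0)=0$ and $\Xi(v')\ge\Xi(v)-\frac14\|v'-v\|$ for all $v'\in\overline B$. The first inequality implies $\|v\|\le\frac12$ and $\tau(v)\ge\frac34$.

Average the second inequality over the two points $v'=v\pm\varepsilon e_n$. Since $\frac12(|a+b|+|a-b|)=\max(|a|,|b|)$ for real $a$ and $b$, we have
\[
\tfrac12\sum_\pm\|\psi(v)\pm\varepsilon\,d\psi(v)e_n\|\ge\|\psi(v)\|-|\psi(v)_n|+\varepsilon\,(d\psi(v)e_n)_n .
\]
The first order Taylor remainders are $o(\varepsilon)$, uniformly in $n$. Passing to the limit along the ultrafilter we get $-\varepsilon/4\le\varepsilon/4-\varepsilon\tau(v)+o(\varepsilon)$. So $\tau(v)\le\frac12$, a contradiction.
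\qed\end{demo}

\end{document}
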